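\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
{\bf\Large Triviality of monotone\\
stochastic partial differential equations\\[3pt]
of elliptic type in dimension $d\ge 5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:} We study the finite difference scheme of mesh $1/n$ for a semilinear elliptic equation on $(0,1)^d$ with white noise. The nonlinearity is an arbitrary monotone graph, which may depend on the site and on $n$. Uniformly over all such nonlinearities, the centred solution is close to the solution of a linear scheme, with error $O(n^{-1/2}\sqrt{\log n})$ for $d=5$ and $O(n^{-1}\sqrt{\log n})$ for $d\ge6$. Thus no monotone renormalisation produces a nonlinear equation in the limit. We determine all the limits, show that the exponents and the dimension are sharp, and treat Riesz noises as well. The same method proves that lattice fields with arbitrary convex potentials have only Gaussian continuum limits in dimension $d\ge3$.

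\section{Introduction}\label{s1}

This article concerns the boundary value problem
\begin{equation}\label{1.1}
\begin{aligned}
-\Delta u(x)+f(x,u(x))&=\dot F(x), && x\in D,\\
u(x)&=0, && x\in\partial D,
\end{aligned}
\end{equation}
on the cube $D=(0,1)^d$. The Gaussian noise $\dot F$ either has the Riesz covariance $|x-y|^{-\eta}$, $0<\eta<d$, or is white, in which case we put $\eta=d$. We fix a number $L\in[0,d\pi^2)$, below the first Dirichlet eigenvalue, and ask only that
\smallskip

\noindent$(f1)$\quad for each $x$, $t\mapsto f(x,t)+Lt$ is a maximal monotone graph in $\R\times\R$.
\smallskip

\noindent A non-decreasing function is identified with the graph obtained by filling in its jumps. Deterministic forcing terms, discontinuous drifts, arbitrary growth and reflecting walls are all allowed.

Let $\Lambda=\{1,\dots,n-1\}^d$, $D_j=n^{-1}(j+[0,1)^d)$, and let $\Delta_1$ be the nearest neighbour Laplacian on $\Z^d$. The lattice scheme for \eqref{1.1} is
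\begin{equation}\label{1.2}
-n^2\Delta_1u_n(j)+f_n(j,u_n(j))\ni n^dF(D_j),\quad j\in\Lambda,
\end{equation}
with $u_n=0$ off $\Lambda$. We view $u_n$ as the function equal to $u_n(j)$ on $D_j$. To allow for renormalisation, $f_n$ may depend on $n$ in any way compatible with $(f1)$.

For white noise and $d\le3$, equation \eqref{1.1} was solved by Buckdahn and Pardoux \cite{BP}, and the convergence of \eqref{1.2} was proved by Gy\"ongy and Mart\'{\i}nez \cite{GM}; see \cite{DZ} for reflected equations. Mart\'{\i}nez and Sanz-Sol\'e \cite{MS} reached $d\ge4$, with a smoothed scheme, at the price of colouring the noise. For a Riesz singularity their integrability assumption forces $\eta<4$, the range in which the linear equation has a function-valued solution.

This leaves the question of whether the monotone equation has any nonlinear meaning for rougher noise, above all for white noise in dimension $d\ge4$. On $\R^4$ it does: the equations with Wick exponential and hyperbolic sine are solved in \cite{ADG} and \cite{BD}, and their renormalisation preserves monotonicity. Gubinelli and Hofmanov\'a \cite{GH} construct solutions of the cubic equation for $d=4,5$, but they subtract a divergent linear term, which destroys $(f1)$. In the opposite direction, triviality is known for some two-dimensional parabolic and hyperbolic equations (\cite{AHR}, \cite{HRW}, \cite{OOR}). Those results concern a prescribed nonlinearity, and do not exclude that another choice of counterterms has a nonlinear limit.

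We prove that for $\eta>4$ no choice satisfying $(f1)$ has a nonlinear limit. For every $f_n$ there is a deterministic $q_n:\Lambda\to[0,\infty)$ such that the solution of the linear scheme
\begin{equation}\label{1.3}
-n^2\Delta_1z_n(j)+(q_n(j)-L)z_n(j)=n^dF(D_j),\quad j\in\Lambda,
\end{equation}
satisfies, for $s>d/2$,
\begin{equation}\label{1.4}
E\|u_n-Eu_n-z_n\|_{H^{-s}(D)}^2\le Cn^{-2\kappa}\log n,\qquad
\kappa=\tfrac12\min(\eta-4,\,d+2-\eta).
\end{equation}
The constant $C$ does not depend on $f_n$ (Theorem \ref{t1}), and $\kappa$ is optimal. The limit points of $u_n-Eu_n$ are exactly the Gaussian fields $(-\Delta-L+\mu)^{-1}\dot F$, with $\mu$ a capacitary measure (Theorem \ref{t3}). For white noise in dimension four the same conclusion holds if the large scale Lipschitz constant of $f_n$ is $n^{o(1)}$ (Theorem \ref{t2}). This covers the drifts of \cite{MS}, and $n^{o(1)}$ cannot be replaced by any power $n^\delta$.

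The dimensional reduction of Parisi and Sourlas \cite{PS} relates \eqref{1.1} to a Euclidean field in two dimensions less. We prove the corresponding statement directly: for $d\ge3$, every continuum limit on $D$ of lattice fields with convex single site potentials is Gaussian (Theorem \ref{t4}). Triviality in these dimensions was found for the exponential interaction in \cite{AGH}. The theorems of \cite{Ai}, \cite{Fr} and \cite{ADC} allow non-convex potentials, but only those of Ising or $\varphi^4$ type, and require $d\ge4$.

The derivative of $u_n$ with respect to the noise is the Green kernel of a Schr\"odinger operator with the random potential $f_n'(u_n)$. As in \cite{NS} and \cite{Ch}, Gaussian behaviour follows if this derivative is nearly deterministic. Second order Poincar\'e inequalities \cite{Ch}, like the third cumulant bounds of \cite{CS}, involve one more derivative of the nonlinearity, and we have no control on $f_n''$. Our main tool, Proposition \ref{p1}, avoids it. It is an inequality in the spirit of Efron and Stein \cite{ES} for functions of the \emph{dependent} variables $u_n(j)$, and it involves only the effect of discarding one site. Its proof combines the Gaussian covariance identity (see \cite{NP}) with a cancellation which is a case of Piola's identity.

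Section \ref{s2} gives the basic estimates on the scheme and the variance inequality. Section \ref{s3} contains the linear approximation, its sharpness and the description of the limits. Gibbs measures are treated in Section \ref{s4}.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm of vectors and matrices, and $(e_x)_{x\in\Lambda}$ for the canonical basis of $\R^\Lambda$. For $x\in\Z^d$ we set $[x]=1+|x|$ and $g(x)=[x]^{2-d}$. The number $s>d/2$ is fixed. Positive constants $c,C$ may change from line to line. Unless we say otherwise they depend only on $d,\eta,L,s$, and $n$ is larger than such a constant.

\section{Study of the scheme}\label{s2}

\subsection{The equation in lattice units}

Let $v_\beta(x)=\prod_k\sin(\beta_k\pi x_k)$, $\beta\in\{1,2,\dots\}^d$. We define $H^{-s}(D)$ as the completion of $L^2(D)$ for the norm
$$
\|v\|_{-s}^2=\sum_\beta|\beta|^{-2s}\Big(\int_Dv\,v_\beta\,dx\Big)^2 .
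$$
Put $u=n^{2-\eta/2}u_n$, $\xi_x=n^{d-\eta/2}F(D_x)$, and let $A=-\Delta_1-Ln^{-2}$ act on $\R^\Lambda$ with zero boundary values. Then \eqref{1.2} becomes
\begin{equation}\label{2.1}
Au+b(u)\ni\xi,\qquad b(u)_x=b_x(u_x),
\end{equation}
where $b_x(t)=n^{-\eta/2}f_n(x,n^{\eta/2-2}t)+Ln^{-2}t$ is a maximal monotone graph. For $\psi\in L^2(D)$ let $\psi^n\in\R^\Lambda$ be the vector of its averages over the cells. Then
\begin{equation}\label{2.2}
\|u_n\|_{-s}^2=\tn{u}^2:=N^{-2}\sum_\beta|\beta|^{-2s}\langle u,v_\beta^n\rangle^2,\qquad N=n^{d+2-\eta/2}.
\end{equation}

The operator $-\Delta_1$ on $\R^\Lambda$ has an orthonormal basis of eigenvectors with entries bounded by $(2/n)^{d/2}$. The eigenvalues are
$\lambda_\beta=4\sum_k\sin^2(\beta_k\pi/2n)\ge4|\beta|^2n^{-2}$, $\beta\in\Lambda$. The smallest one, $\lambda_*$, satisfies $n^2\lambda_*\to d\pi^2$. Hence $Ln^{-2}\le\theta\lambda_*$ for a constant $\theta<1$, and $\langle v,Av\rangle\ge cn^{-2}|v|^2$.

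Each $b_x$ is the subdifferential of a proper lower semicontinuous convex function $\Phi_x$. Thus \eqref{2.1} has a unique solution, the minimiser of $\frac12\langle u,Au\rangle+\sum_x\Phi_x(u_x)-\langle\xi,u\rangle$. If $u'$ is the solution with right-hand side $\xi+r$, monotonicity gives $\langle u'-u,A(u'-u)\rangle\le\langle r,u'-u\rangle$, and therefore
\begin{equation}\label{2.3}
\langle u'-u,A(u'-u)\rangle\le\langle r,A^{-1}r\rangle .
\end{equation}
In particular $u$ is a Lipschitz function of $\xi$, with constant $Cn^2$.

We call $b$ \emph{regular} if each $b_x$ is a smooth non-decreasing function whose derivatives of order at least one are bounded. These bounds will never enter our estimates.

\begin{lemma}\label{l1}
For fixed $n$ and $b$ there are regular $b^\delta$ whose solutions $u^\delta$ satisfy $E|u^\delta-u|^2\to0$ as $\delta\to0$.
\end{lemma}

\noindent{\sc Proof}. The Yosida approximation $(\delta I+b_x^{-1})^{-1}$ is non-decreasing and $\delta^{-1}$--Lipschitz. Let $b_x^\delta$ be its convolution with a smooth even probability density supported in $[-\delta^2,\delta^2]$. This changes it by at most $\delta$. Put $p=\xi-Au\in b(u)$. The Yosida approximation takes the value $p_x$ at $u_x+\delta p_x$. So $u+\delta p$ solves the equation for $b^\delta$ with a right-hand side at distance at most $\delta(|Ap|+n^{d/2})$ from $\xi$. Since $E|p|^2<\infty$, the claim follows from \eqref{2.3}.
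\cqd

\subsection{Properties of the Green kernels and of the noise}

For $V\in[0,\infty)^\Lambda$, acting by multiplication, set
$$
T=A+V,\qquad G=T^{-1}.
$$
We denote by $G^x$ the kernel obtained when the single entry $V_x$ is replaced by $0$, and by $\Gamma$ the inverse of $-\Delta_1$ on $\R^\Lambda$. For $d\ge3$ the Green function of $\Z^d$ lies between $cg$ and $Cg$ (see \cite{LL}), so that $0\le\Gamma(x,y)\le Cg(x-y)$. One of $[x-z]$, $[z-y]$ is at least $[x-y]/2$. Hence, for $\Pi\subset\Lambda$,
\begin{equation}\label{2.4}
\sum_{z\in\Pi}g(x-z)g(z-y)\le Cg(x-y)\,\max_{x'}\sum_{z\in\Pi}g(x'-z).
\end{equation}

\begin{lemma}\label{l2}
Let $d\ge3$ and $V\ge0$.
\begin{enumerate}
\item[(1)] $0\le(1+V_x)G(x,y)\le Cg(x-y)$ for all $x,y\in\Lambda$.
\item[(2)] Let $0\le\psi\le1$, $w=G\psi$ and $a_x=(V_x+n^{-2})w_x$. Then $0\le w\le Cn^2$ and
$$
\sum_{x,y\in\Lambda}a_xa_y\,g(x-y)\le Cn^{d+2}.
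$$
\end{enumerate}
\end{lemma}

\noindent{\sc Proof}. We have $A^{-1}=\sum_{k\ge1}(Ln^{-2})^{k-1}\Gamma^k$. By \eqref{2.4}, the terms with $k<d$ are bounded by $Cg(x-y)$. For $k\ge d$ the spectral expansion gives
$$
\Gamma^k(x,y)\le(2/n)^d\lambda_*^{d-k}\sum_\beta\lambda_\beta^{-d}\le Cn^{-d}\lambda_*^{-k}.
$$
These terms add up to at most $Cn^{2-d}$. Thus $A^{-1}(x,y)\le Cg(x-y)$.

The matrix $T$ is positive definite with non-positive off-diagonal entries, so $G$ has non-negative entries. By the resolvent identity they decrease when $V$ increases. In particular $G^x(y,z)\le Cg(y-z)$. The same identity gives, for any vector $\psi$,
\begin{equation}\label{2.5}
G^x\psi-G\psi=V_x\,(G\psi)_x\,G^xe_x .
\end{equation}
Taking $\psi=e_y$ we get $(1+V_xG^x(x,x))G(x,y)=G^x(x,y)$. Since $G^x(x,x)\ge1/A(x,x)\ge1/(2d)$, this proves (1) and the bound on $w$.

Extend $w$ and $a$ by zero. On $\Lambda$ we have $-\Delta_1w+a=\psi+(L+1)n^{-2}w$, and off $\Lambda$ we have $-\Delta_1w\le0$. Therefore
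$$
-\Delta_1w+a\le C\,{\bf 1}_\Lambda\quad\mbox{on }\Z^d .
$$
Summation over $\Z^d$ gives $\sum_xa_x\le Cn^d$. Convolution with the Green function of $\Z^d$ gives $\sum_yg(x-y)a_y\le Cn^2$, because $w\ge0$. These two bounds yield (2).
\cqd

Let $\Sigma$ be the covariance matrix of $\xi$, and $S=\Sigma^{1/2}$. For white noise $\Sigma=I$. For $\eta<d$,
$$
\Sigma(x,y)=\int_{[0,1]^d}\int_{[0,1]^d}|x-y+z-z'|^{-\eta}\,dz\,dz',
$$
which lies between $c[x-y]^{-\eta}$ and $C[x-y]^{-\eta}$.

\begin{lemma}\label{l3}
Let $4<\eta\le d$. Then $\langle v,\Sigma v\rangle\ge c|v|^2$ for all $v\in\R^\Lambda$, and
$$
\sum_{z,z'\in\Lambda}g(x-z)\Sigma(z,z')g(z'-y)\le C[x-y]^{4-\eta}.
$$
\end{lemma}

\noindent{\sc Proof}. For $\eta<d$, Plancherel's formula gives
$$
\langle v,\Sigma v\rangle=c\int_{\R^d}|p|^{\eta-d}\Big|\sum_xv_xe^{i\langle p,x\rangle}\Big|^2\prod_{k=1}^d\frac{\sin^2(p_k/2)}{(p_k/2)^2}\,dp .
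$$
Restricting the integral to $[-\pi,\pi]^d$ proves the first claim. If $\alpha,\alpha'<d<\alpha+\alpha'$, then $\sum_{z\in\Z^d}[x-z]^{-\alpha}[z]^{-\alpha'}\le C[x]^{d-\alpha-\alpha'}$. The second claim follows by applying this once for white noise and twice for $\eta<d$.
\cqd

\subsection{A variance inequality}

When $b$ is regular we always take $V_x=b_x'(u_x)$. Then $u$ is a smooth function of $\xi$ with bounded derivatives, and $\partial u_x/\partial\xi_y=G(x,y)$.

\begin{proposition}\label{p1}
Let $4<\eta\le d$ and let $b$ be regular. Let $X$ and $X^x$, $x\in\Lambda$, be bounded smooth maps $\R^\Lambda\to\R^m$ with bounded derivatives, such that $X^x$ does not depend on the coordinate $x$. Set $J_x=X-X^x$. Then the solution of \eqref{2.1} satisfies
\begin{equation}\label{2.6}
E|X(u)-EX(u)|^2\le C\log n\ \sup_{v\in\R^\Lambda}\sum_{x,y\in\Lambda}\frac{|\langle J_x(v),J_y(v)\rangle|}{[x-y]^{\eta-4}},
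\end{equation}
where $C$ depends neither on $b$ nor on $m$.
\end{proposition}

\noindent{\sc Proof}. We regard all quantities as functions of $\xi$. The symbols $\nabla$ and $\dv$ without a subscript refer to this variable.
\smallskip

\noindent{\sf Step 1. Divergence free vector fields}. Since $GTe_x=e_x$, differentiation in the direction $Te_x$ is the operator $\partial/\partial u_x$. For $x,y\in\Lambda$,
$$
\frac{\partial G(x,y)}{\partial u_x}=-b_x''(u_x)G(x,x)G(x,y),\qquad
\dv(Te_x)=\frac{\partial V_x}{\partial\xi_x}=b_x''(u_x)G(x,x).
$$
The product rule therefore gives
\begin{equation}\label{2.7}
\dv\big(G(x,y)\,Te_x\big)=0 .
\end{equation}

\noindent{\sf Step 2. Integration by parts}. Assume that $m=1$. Write $\xi=S\omega$ with $\omega$ a standard Gaussian vector. Let $P_t$ be the Ornstein--Uhlenbeck semigroup in $\omega$, and $H=\int_0^\infty(P_tX-EX)\,dt$. The derivatives of $H$ are bounded. For $k\ge1$, its component in the $k$-th Wiener chaos is that of $X$ divided by $k$. Consequently
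\begin{equation}\label{2.8}
\Var X=E\langle\nabla_\omega X,\nabla_\omega H\rangle,\quad
E|\nabla_\omega H|^2\le\Var X,\quad E|\nabla^2_\omega H|^2\le\Var X .
\end{equation}
Put $h=S\nabla_\omega H$, so that $\Var X=E\langle\nabla X,h\rangle$. We decompose
$$
h=TGh=\sum_xY_x,\qquad Y_x=(Gh)_x\,Te_x .
$$
The Jacobian matrix of $h$ is $S(\nabla_\omega^2H)S^{-1}$. By \eqref{2.7}, only $h$ has to be differentiated in $\dv Y_x$, and we get
$$
\dv Y_x=\langle SGe_x,(\nabla_\omega^2H)\,S^{-1}Te_x\rangle .
$$
Moreover $\langle\nabla X^x,Y_x\rangle=(Gh)_x\,\partial X^x/\partial u_x=0$. With $\zeta=\Sigma^{-1}\xi$, Gaussian integration by parts now yields
\begin{align*}
\Var X&=\sum_xE\langle\nabla J_x,Y_x\rangle=\sum_xE\big[J_x\big(\langle\zeta,Y_x\rangle-\dv Y_x\big)\big]\\
&=E\langle\nabla_\omega H,U_1\rangle-E\langle\nabla_\omega^2H,U_2\rangle,
\end{align*}
where
$$
U_1=\sum_xJ_x\,(T\zeta)_x\,SGe_x,\qquad U_2=\sum_xJ_x\,(SGe_x)\otimes(S^{-1}Te_x).
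$$
By \eqref{2.8} and Schwarz's inequality, $\Var X\le2E(|U_1|^2+|U_2|^2)$.
\smallskip

\noindent{\sf Step 3. Conclusion}. For general $m$, we expand the squares and sum over the components of $X$. This bounds $E|X-EX|^2$ by
$$
2E\sum_{x,y}\langle J_x,J_y\rangle\,(G\Sigma G)(x,y)\,\big\{(T\zeta)_x(T\zeta)_y+(T\Sigma^{-1}T)(x,y)\big\}.
$$
The vector $Te_x$ has at most $2d+1$ non-zero entries, each bounded by $2d+V_x$. By Lemma \ref{l3}, the operator norm of $\Sigma^{-1}$ is at most $C$. Hence the expression in braces is bounded in absolute value by $C(1+V_x)(1+V_y)(1+\max_z\zeta_z^2)$. By Lemmas \ref{l2} and \ref{l3},
$$
0\le(1+V_x)(1+V_y)(G\Sigma G)(x,y)\le C[x-y]^{4-\eta}.
$$
Finally, $\zeta$ is a centred Gaussian vector with covariance $\Sigma^{-1}$, so $E\max_z\zeta_z^2\le C\log n$. This proves \eqref{2.6}.
\cqd

\section{Linear approximations in $H^{-s}(D)$--norm}\label{s3}

\subsection{Construction of the linear scheme}

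We first reduce the problem to the concentration of $G$. In the next lemma $\xi$ may be any centred Gaussian vector, and $S$ is the square root of its covariance.

\begin{lemma}\label{l4}
Let $b$ be regular, and assume that $E|S(G-EG)\psi|^2\le\varepsilon^2N^2$ whenever $0\le\psi\le1$. Then there is a deterministic $V^0\ge0$ such that
$$
E\tn{u-Eu-(A+V^0)^{-1}\xi}^2\le C\varepsilon^2 .
$$
\end{lemma}

\noindent{\sc Proof}. Write $\bar G=EG$ and
$$
\Xi(V)=N^{-2}\sum_\beta|\beta|^{-2s}\big|S\big((A+V)^{-1}-\bar G\big)v_\beta^n\big|^2 .
$$
Splitting $v_\beta^n$ into its positive and negative parts, and using $s>d/2$, we see that $E\,\Xi(V)\le C\varepsilon^2$. The gradient of $\langle u-\bar G\xi,\psi\rangle$ is $(G-\bar G)\psi$. Hence the Gaussian Poincar\'e inequality gives $E\tn{u-Eu-\bar G\xi}^2\le E\,\Xi(V)$. Choose a value $V^0$ of the random vector $V$ with $\Xi(V^0)\le E\,\Xi(V)$. As $V^0$ is deterministic, $E\tn{(A+V^0)^{-1}\xi-\bar G\xi}^2=\Xi(V^0)$. The triangle inequality ends the proof.
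\cqd

We can now prove the main result.

\begin{theorem}\label{t1}
Let $4<\eta\le d$, which includes white noise in every dimension $d\ge5$, and set $\kappa=\frac12\min(\eta-4,d+2-\eta)$. For every $f_n$ satisfying $(f1)$ there is a deterministic $q_n\ge0$ such that the solutions of \eqref{1.2} and \eqref{1.3} satisfy
$$
E\|u_n-Eu_n-z_n\|_{-s}^2\le Cn^{-2\kappa}\log n .
$$
The constant $C$ depends only on $d,\eta,L$ and $s$.
\end{theorem}

\noindent{\sc Proof}. By Lemma \ref{l1} we may replace $b$ by a regular nonlinearity at the cost of a mean square error smaller than $n^{-2\kappa}$. Fix $0\le\psi\le1$, and let $w$ and $a$ be as in Lemma \ref{l2}. We apply Proposition \ref{p1} to
$$
X=SG\psi,\qquad X^x=SG^x\psi .
$$
By \eqref{2.5}, $J_x=-V_xw_x\,SG^xe_x$. Lemmas \ref{l2} and \ref{l3} then give
$$
|\langle J_x,J_y\rangle|\le Ca_xa_y[x-y]^{4-\eta}.
$$
For $x,y\in\Lambda$ we have $[x-y]^{8-2\eta}\le Cn^{(d+6-2\eta)^+}g(x-y)$. Hence, by \eqref{2.6} and part (2) of Lemma \ref{l2},
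$$
E|S(G-EG)\psi|^2\le Cn^{d+2+(d+6-2\eta)^+}\log n=CN^2n^{-2\kappa}\log n .
$$
The theorem follows from Lemma \ref{l4} and \eqref{2.2}, with $q_n=n^2V^0$.
\cqd

\noindent{\bf Remark:} Condition $(f1)$ is invariant under $f(x,t)\mapsto\sigma^{-1}f(x,\sigma t)$, $\sigma>0$. So if the noise in \eqref{1.2} is multiplied by any $\sigma_n>0$, the theorem holds for $(u_n-Eu_n)/\sigma_n$. Tuning the strength of the noise does not help either.

\subsection{White noise in dimension four}

Here $d=\eta=4$, so that $u=u_n$ and $N=n^4$. Lemma \ref{l3} is replaced by the elementary bound
\begin{equation}\label{3.1}
\sum_{z\in\Lambda}g(x-z)g(z-y)\le C\log\frac{Cn}{[x-y]},\qquad x,y\in\Lambda .
\end{equation}
We assume that $f_n$ is a real-valued function and that, for some $M\ge2$,
\smallskip

\noindent$(f2)$\quad $f_n(x,t)-f_n(x,t')\le M(1+t-t')$ for all $x\in\Lambda$ and $t\ge t'$.

\begin{theorem}\label{t2}
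Let $d=4$ and let the noise be white. If $f_n$ satisfies $(f1)$ and $(f2)$, there is a deterministic $q_n\ge0$ such that
$$
E\|u_n-Eu_n-z_n\|_{-s}^2\le C\,\frac{\log M}{\log n}.
$$
\end{theorem}

\noindent{\sc Proof}. Put $\varepsilon^2=\log M/\log n$. By \eqref{2.3} and the Poincar\'e inequality, the left-hand side is bounded by a constant for any $q_n\ge0$. So we may assume that $M\le n^{1/4}$. The idea is to use the short scales of the noise to smooth $b$.
\smallskip

\noindent{\sf Step 1. Splitting of the noise}. Let $m=\lceil n^{1/4}\rceil$, $P=I-A/16$ and $Q=I-P^m$. As quadratic forms, $0\le P\le I$, $0\le Q\le I$ and $Q\le mA/16$. We may therefore write $\xi=\xi'+Q\omega$, where $\xi'$ and $\omega$ are independent centred Gaussian vectors with covariances $I-Q^2$ and $I$. For deterministic $V\ge0$ and $w=(A+V)^{-1}v_\beta^n$, we have $|Qw|^2\le m\langle w,Aw\rangle\le m\langle w,v_\beta^n\rangle\le Cmn^6$. Thus
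\begin{equation}\label{3.2}
E\tn{(A+V)^{-1}Q\omega}^2\le Cmn^{-2}.
\end{equation}
Set $Z=A^{-1}Q\omega=\frac1{16}\sum_{0\le k<m}P^k\omega$. The variables $Z_x$, $Z_y$ are independent if $|x-y|>2m$, and $EZ_x^2\le C\log n$ by \eqref{3.1}. Call $x$ \emph{interior} if its distance to $\Z^4\setminus\Lambda$ exceeds $m$. At all interior sites $EZ_x^2$ has the same value $\sigma^2$. The entries of $P$ dominate the transition probabilities of the lazy simple random walk, so
$$
\sigma^2=16^{-2}\sum_{0\le k,l<m}P^{k+l}(x,x)\ge c\sum_{0\le k,l<m}(1+k+l)^{-2}\ge c\log n .
$$

\noindent{\sf Step 2. Averaging of the nonlinearity}. Let $p$ be the standard Gaussian density, and $\bar b_x(t)=\int b_x(t+\sigma y)p(y)\,dy$. By $(f2)$, $\bar b$ is regular. Let $\bar u$ solve $A\bar u+\bar b(\bar u)=\xi'$. Then $\bar u+Z$ solves \eqref{2.1} with right-hand side $\xi+r$, where
$$
r=b(\bar u+Z)-\bar b(\bar u),\qquad Er_x^2\le CM^2n^{-4}\log n .
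$$
Since $\bar u$ is independent of $Z$, we have $E(r_xr_y)=0$ for interior $x,y$ with $|x-y|>2m$. There are at most $Cn^3m$ non-interior sites, and the sum of $g(x-\cdot)$ over them is at most $Cnm$. Treating the two parts of $r$ separately, we find
$$
E\langle r,A^{-1}r\rangle\le Cn^4m^2\max_xEr_x^2\le Cn\log n .
$$
Now $\tn{v}^2\le Cn^{-4}|v|^2\le Cn^{-2}\langle v,Av\rangle$ for every $v$. So \eqref{2.3} gives
\begin{equation}\label{3.3}
E\tn{u-\bar u-Z}^2\le Cn^{-1}\log n .
\end{equation}

\noindent{\sf Step 3. The averaged equation}. With $y=(\tau-t)/\sigma$,
$$
\bar b_x'(t)=\sigma^{-1}\int p(y)\,db_x(\tau),\qquad
\bar b_x''(t)=\sigma^{-2}\int y\,p(y)\,db_x(\tau).
$$
We have $|y|p(y)\le2\sqrt{\log M}\,p(y)+CM^{-1}p(y/2)$, and $\sigma^{-1}\int p(y/2)\,db_x(\tau)\le CMn^{-2}$ by $(f2)$. Hence $|\bar b_x''|\le C\varepsilon(\bar b_x'+n^{-2})$.

Let $G$, $w$, $a$ be associated with $V=\bar b'(\bar u)$ and $0\le\psi\le1$, as in Lemma \ref{l2}. The Jacobian matrix of $w$ with respect to $\xi'$ is $-G\diag(\bar b''(\bar u)w)G$. By \eqref{3.1}, $\big(G^2(x,y)\big)^2\le Cn^2g(x-y)$. The covariance of $\xi'$ is at most $I$, so the Poincar\'e inequality and Lemma \ref{l2} give
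$$
E|w-Ew|^2\le C\varepsilon^2E\sum_{x,y}a_xa_y\big(G^2(x,y)\big)^2\le C\varepsilon^2N^2 .
$$
By Lemma \ref{l4}, $E\tn{\bar u-E\bar u-(A+V^0)^{-1}\xi'}^2\le C\varepsilon^2$ for some deterministic $V^0\ge0$. We conclude by \eqref{3.3}, and by \eqref{3.2} with $V=0$ and $V=V^0$.
\cqd

\subsection{Sharpness of the estimates}

\begin{proposition}\label{p2}
Let $z$ denote any random element of $H^{-s}(D)$ whose coefficients belong to the first Wiener chaos of $F$.
\begin{enumerate}
\item[(1)] If $4<\eta\le d$, there are non-decreasing $f_n$ such that $E\|u_n-Eu_n-z\|_{-s}^2\ge cn^{-2\kappa}$ for every $z$.
\item[(2)] If $d=\eta=4$ and $\delta\in(0,1)$, there are non-decreasing $f_n$, with Lipschitz constant at most $n^\delta$, such that $E\|u_n-Eu_n-z\|_{-s}^2\ge c(\delta)>0$ for every $z$.
\end{enumerate}
\end{proposition}

\noindent{\sc Proof}. We may take $L=0$. Let $\psi=v^n_{(1,\dots,1)}$ and $\Lambda'=\Lambda\cap[n/4,3n/4]^d$. Then $0\le\psi\le1$, $\psi\ge c$ on $\Lambda'$, and $\Gamma(x,y)\ge cg(x-y)$ for $x,y\in\Lambda'$ (see \cite{LL}). Our $b_x$ will be regular and convex. With $w=G\psi$, the expected Hessian matrix of $\langle u,\psi\rangle$ is $-B$, where
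$$
B=E\big[G\diag(b''(u)w)G\big]
$$
has non-negative entries. The projection of $\langle u,\psi\rangle$ on the second chaos has variance $\frac12|SBS|^2$. Therefore
\begin{equation}\label{3.4}
E\|u_n-Eu_n-z\|_{-s}^2\ge cN^{-2}\,{\rm tr}(B\Sigma B\Sigma).
\end{equation}

(1) Let $\Pi=\Lambda'\cap\lceil n^{2/d}\rceil\Z^d$. This set has at least $cn^{d-2}$ points, and $\sum_{y\in\Pi}g(x-y)\le C$ for all $x$. Take $b_x(t)=\varepsilon\log(1+e^t)$ for $x\in\Pi$ and $b_x=0$ otherwise, with $\varepsilon$ a small constant. By \eqref{2.4},
$$
G(x,y)\ge(\Gamma-\Gamma V\Gamma)(x,y)\ge\Gamma(x,y)-C\varepsilon g(x-y).
$$
Hence $G(x,y)\ge cg(x-y)$ and $w_x\ge cn^2$ for $x,y\in\Lambda'$. From $u=\Gamma\xi-\Gamma b(u)$ and Lemma \ref{l3} we get $\max_xE|u_x|\le C+C\varepsilon\max_xE|u_x|$. So $E|u_x|\le C$, and $Eb_x''(u_x)\ge c$ for $x\in\Pi$.

Put $g_x=g(x-\cdot){\bf 1}_{\Lambda'}$. We have shown that $B\ge cn^2\sum_{x\in\Pi}g_x\otimes g_x$ entrywise. The entries of $\Sigma$ are non-negative, $\langle g_x,\Sigma g_x\rangle\ge c$, and $\langle g_x,\Sigma g_y\rangle\ge cn^{4-\eta}$. Thus
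$$
{\rm tr}(B\Sigma B\Sigma)\ge cn^4\sum_{x,y\in\Pi}\langle g_x,\Sigma g_y\rangle^2\ge c\big(n^{d+2}+n^{2d+8-2\eta}\big)\ge cN^2n^{-2\kappa}.
$$

(2) We truncate the Wick exponential used in \cite{ADG}; constants may now depend on $\delta$. Let $X=\Gamma\xi$. By \eqref{3.1} we can fix $\gamma\in(0,1)$ such that $\exp(\gamma^2E(X_xX_y))\le C(n/[x-y])^\delta$. Set
$$
h_x(t)=\varepsilon\exp\big(\gamma t-\tfrac12\gamma^2EX_x^2\big),\qquad b_x=n^{\delta-2}\log(1+n^{-\delta}h_x).
$$
Both $b_x$ and $b_x'$ lie between $0$ and $n^{-2}h_x$. Also $b_x'\le n^{\delta-2}$, and $b_x''=\gamma^2n^{-2}h_x(1+n^{-\delta}h_x)^{-2}$.

Write $H_x=h_x(X_x)$ and $\rho=n^{-2}\Gamma H$. From $u=X-\Gamma b(u)$ and $w=\Gamma\psi-\Gamma(Vw)$ we obtain
$$
X-\rho\le u\le X,\qquad w_x\ge n^2(c-C\rho_x)\quad\mbox{for }x\in\Lambda'.
$$
So there is a constant $\rho_0>0$ such that, for $x\in\Lambda'$, we have $w_x\ge cn^2$ and $b_x''(u_x)\ge cn^{-2}H_x$ on the event $\Omega_x=\{\rho_x\le\rho_0,\ H_x\le n^\delta\}$. By the choice of $\gamma$,
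$$
EH_x=\varepsilon,\qquad EH_x^2\le C\varepsilon^2n^\delta,\qquad E(H_x\rho_x)\le C\varepsilon^2 .
$$
Markov's inequality gives $E(H_x{\bf 1}_{\Omega_x})\ge\varepsilon-C\varepsilon^2$. Fixing $\varepsilon$ small, we get
$$
\langle\psi,B\psi\rangle=E\sum_xb_x''(u_x)w_x^3\ge cn^8 .
$$
Since $|\psi|^2\le n^4$, it follows that $|B|\ge cN$, and \eqref{3.4} applies.
\cqd

\subsection{Convergence results}

Let ${\mathcal M}_0(D)$ be the set of non-negative, possibly infinite, Borel measures on $D$ that vanish on sets of zero capacity. For $\mu\in{\mathcal M}_0(D)$ and $\psi\in L^2(D)$, let $R_\mu\psi$ be the unique $v\in H_0^1(D)\cap L^2(\mu)$ such that
$$
\int_D\nabla v\cdot\nabla\varphi\,dx+\int_Dv\varphi\,d\mu=\int_D\psi\varphi\,dx
\quad\mbox{for all }\varphi\in H_0^1(D)\cap L^2(\mu).
$$
We use the following facts (\cite{DM}, \cite{DG}; see also \cite[Section 2.4]{Bu}).
\smallskip

\noindent{\bf (R1)} The function $R_\mu1$ is bounded, and $|R_\mu\psi|\le\|\psi\|_\infty R_\mu1$.

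\noindent{\bf (R2)} If $w\in H_0^1(D)$, $w\ge0$ and $-\Delta w\le1$, then $w=R_\mu1$ for some $\mu\in{\mathcal M}_0(D)$.

\noindent{\bf (R3)} For each $\mu\in{\mathcal M}_0(D)$ there are measures $\mu_k$ with bounded densities such that $R_{\mu_k}1\to R_\mu1$ in $L^2(D)$.
\smallskip

Set $G_\mu=\sum_{k\ge0}L^kR_\mu^{k+1}$, which is the inverse of $-\Delta-L+\mu$. The map $\psi\mapsto F(\psi)$ is bounded from $L^2(D)$ to $L^2(\Omega)$, by Young's inequality when $\eta<d$. Thus $z_\mu(\psi)=F(G_\mu\psi)$ defines a Gaussian element of $H^{-s}(D)$. It is the solution of
$$
-\Delta z+(\mu-L)z=\dot F\ \mbox{ in }D,\qquad z=0\ \mbox{ on }\partial D .
$$

\begin{theorem}\label{t3}
Let $(f_n)$ satisfy $(f1)$. Assume either that $4<\eta\le d$, or that $d=\eta=4$ and $(f2)$ holds with $M=n^{o(1)}$. Then every subsequence has a further subsequence along which
$$
u_n-Eu_n\longrightarrow z_\mu\quad\mbox{in }L^2(\Omega;H^{-s}(D))
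$$
for some deterministic $\mu\in{\mathcal M}_0(D)$. Conversely, every $z_\mu$ is the limit for some such sequence $(f_n)$.
\end{theorem}

\noindent{\sc Proof}. By Theorems \ref{t1} and \ref{t2} it suffices to study $z_n$. We adapt the argument of \cite{DG} to the lattice. Let $R_n\psi$ be the step function $(-n^2\Delta_1+q_n)^{-1}\psi^n$. For bounded $\psi$, put $v_n=R_n\psi$ and $w_n=R_n1$. Then $|v_n|\le\|\psi\|_\infty w_n$ and $w_n\le C$. The forward difference quotients $\nabla_nv_n$ and $\nabla_nw_n$ are bounded in $L^2(D)$. By the discrete Rellich theorem, along a subsequence $w_n\to w\in H_0^1(D)$ in $L^2(D)$, and $\nabla_nw_n\to\nabla w$ weakly. Clearly $w\ge0$ and $-\Delta w\le1$. By {\bf (R2)}, $w=R_\mu1$ for some $\mu$.

Let $v\in H_0^1(D)$ be a limit point of $v_n$ along this subsequence, and $\varphi\in{\mathcal C}_c^\infty(D)$. We multiply the equation for $v_n$ by $w_n\varphi$, that for $w_n$ by $v_n\varphi$, and subtract. The terms with $q_n$ cancel, and summation by parts gives
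$$
\int_D\nabla_n\varphi\cdot(w_n\nabla_nv_n-v_n\nabla_nw_n)\,dx=\int_D(\psi^nw_n-v_n)\varphi\,dx .
$$
In the limit,
\begin{equation}\label{3.5}
\int_D\nabla\varphi\cdot(w\nabla v-v\nabla w)\,dx=\int_D(\psi w-v)\varphi\,dx,\qquad|v|\le\|\psi\|_\infty w .
\end{equation}
The identity extends to all $\varphi\in H_0^1(D)$, since $v$ and $w$ are bounded. By the same computation and {\bf (R1)}, $R_\mu\psi$ also satisfies \eqref{3.5}.

Let $y=v-R_\mu\psi$, and take $\varphi=y/(w+\varepsilon)$ in the difference of the two identities. Since $w\nabla y-y\nabla w=(w+\varepsilon)^2\nabla\varphi-\varepsilon\nabla y$,
$$
\int_D\frac{y^2}{w+\varepsilon}\,dx=\int_D\big(\varepsilon\nabla y\cdot\nabla\varphi-(w+\varepsilon)^2|\nabla\varphi|^2\big)dx
\le\int_D\frac{\varepsilon^2|\nabla y|^2}{4(w+\varepsilon)^2}\,dx .
$$
The last integral tends to $0$ with $\varepsilon$, because $y=0$, and hence $\nabla y=0$, a.e.\ on $\{w=0\}$. So $y=0$.

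The norm of $R_n$ on $L^2(D)$ is at most $(n^2\lambda_*)^{-1}$. It follows that $R_n\to R_\mu$ strongly, and that $G_n:=\sum_kL^kR_n^{k+1}\to G_\mu$ strongly, with bounded norms. As $\int_Dz_n\psi\,dx=F(G_n\psi)$, dominated convergence gives
$$
E\|z_n-z_\mu\|_{-s}^2\le C\sum_\beta|\beta|^{-2s}\|(G_n-G_\mu)v_\beta\|_{L^2(D)}^2\longrightarrow0 .
$$

For the converse we use linear schemes. By the above, it is enough to find $q_n$ such that $w_n\to R_\mu1$. If $\mu$ has a bounded density, we take its cell averages and pass to the limit in the equation for $w_n$. In general we use the cell averages of the density of $\mu_{k(n)}$ from {\bf (R3)}, with $k(n)\to\infty$ slowly enough. A slow choice also ensures $M=n^{o(1)}$.
\cqd

\noindent{\bf Remark:} In particular, if $u_n$ itself converges in probability in $H^{-s}(D)$, its limit is $z_\mu$ plus a deterministic distribution. For $d=5$, a non-Gaussian limit of \eqref{1.2} therefore requires giving up $(f1)$, as the counterterm of \cite{GH} does. We do not classify the nonlinear limits at $\eta=4$, and we do not know whether the logarithm in Theorem \ref{t1} is needed.

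\section{Gibbs measures with convex potentials}\label{s4}

In this section $d\ge3$. Let $\Phi_x:\R\to(-\infty,\infty]$, $x\in\Lambda$, be convex and lower semicontinuous, each finite on some open interval. They may depend on $n$ in any way. Consider the probability measure on $\R^\Lambda$
$$
\nu(d\phi)\propto\exp\Big(-\frac12\langle\phi,A\phi\rangle-\sum_x\Phi_x(\phi_x)\Big)\,d\phi .
$$
Let $\phi_n$ be the function equal to $n^{(d-2)/2}\phi_x$ on $D_x$. This is the normalisation in which the free field converges. We repeat the argument of Proposition \ref{p1} in space-time, for the Langevin dynamics of $\nu$. Adaptedness takes over the role of \eqref{2.7}, as in Bismut's integration by parts formula.

\begin{theorem}\label{t4}
Let $\psi\in L^\infty(D)$ and $\Theta=\int_D\phi_n\psi\,dx$. Under $\nu$, $\Var\Theta\le C\|\psi\|_\infty^2$ and
$$
\Big|\log Ee^{\Theta-E\Theta}-\frac12\Var\Theta\Big|\le C\|\psi\|_\infty^3\,n^{1-d/2}\sqrt{\log n},
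$$
with $C$ depending only on $d$ and $L$. Consequently, the laws of $\phi_n-E\phi_n$ are tight in $H^{-s}(D)$, and all their limit points are Gaussian.
\end{theorem}

\noindent{\sc Proof}. The Moreau envelopes of $\Phi_x$, smoothed as in Lemma \ref{l1}, converge pointwise to $\Phi_x$ and have a common affine minorant. By dominated convergence we may assume that $b_x=\Phi_x'$ is regular. From now on $\psi$ denotes a vector with entries in $[-1,1]$, and $\ell(\tau)=\log\int e^{\tau\langle\psi,\phi\rangle}d\nu$. We will show that, for all $\tau\in\R$,
\begin{equation}\label{4.1}
\ell''(\tau)\le Cn^{d+2},\qquad|\ell'''(\tau)|\le Cn^{d+4}\sqrt{\log n}.
\end{equation}
The normalisation of $\Theta$ is $n^{-(d+2)/2}$, so the two estimates of the theorem then follow from Taylor's formula. The variance bound gives tightness, since it bounds the second moment in $H^{-s'}(D)$ for $d/2<s'<s$. The other estimate identifies the Laplace transforms of the limit points as Gaussian.
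\smallskip

\noindent{\sf Step 1. The dynamics}. Let $W$ be a Brownian motion in $\R^\Lambda$, and
$$
d\phi_t=(\tau\psi-A\phi_t-b(\phi_t))\,dt+\sqrt2\,dW_t,\qquad\phi_0=0 .
$$
The drift is strictly dissipative, and the invariant law is proportional to $e^{\tau\langle\psi,\phi\rangle}\nu(d\phi)$. Hence $h_m(\tau):=E\langle\psi,\phi_m\rangle\to\ell'(\tau)$ as the integer $m$ tends to infinity. It suffices to bound $h_m'$ and $h_m''$ uniformly in $m$.

Put $V_t=b'(\phi_t)$ and $T_t=A+V_t$. The propagator of $\partial_t+T_t$ from time $t'$ to time $t$ has non-negative entries, bounded by those of $e^{-(t-t')A}$. The process $w=\partial_\tau\phi$ solves $\dot w+Tw=\psi$, $w_0=0$. Therefore $|w_t(x)|\le(A^{-1}1)(x)\le Cn^2$. We regard $X=\langle\psi,w_m\rangle$ as a function of the path $\phi\in{\mathcal C}([0,m];\R^\Lambda)$, through $V$. It is bounded and has a bounded continuous Fr\'echet derivative $dX$. We have
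$$
h_m'=EX,\qquad h_m''=E\,dX[w].
$$
The first identity gives the first bound in \eqref{4.1}.
\smallskip

\noindent{\sf Step 2. Integration by parts}. For $k=0,\dots,m$ let $\chi_k(t)=(1-|t-k|)^+$, with support $I_k$ in $[0,m]$. Then $w=\sum_{x,k}v^{x,k}$, where $v_t^{x,k}=\chi_k(t)w_t(x)e_x$. By the equation for $w$,
$$
Y^{x,k}:=\dot v^{x,k}+Tv^{x,k}=\dot\chi_k\,w(x)e_x+\chi_k\big\{(\psi-Aw)(x)\,e_x+w(x)Ae_x\big\}.
$$
The potential has cancelled. Thus $Y^{x,k}$ is adapted, bounded by $Cn^2$, and supported in $I_k$. The derivative of $\phi$ with respect to $W$ in the direction $2^{-1/2}\int_0^\cdot Y_t^{x,k}dt$ is $v^{x,k}$.

Define $w^{x,k}$ and $X^{x,k}$ like $w$ and $X$, with $V_t(x)$ replaced by $0$ for $t\in I_k$. Then $dX^{x,k}[v^{x,k}]=0$. The duality between the Malliavin derivative and the It\^o integral (see \cite{Nu}) yields
\begin{equation}\label{4.2}
h_m''=\sum_{x,k}E\big[(X-X^{x,k})\,\zeta^{x,k}\big],\qquad
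\zeta^{x,k}=2^{-1/2}\int_0^m\langle Y_t^{x,k},dW_t\rangle .
\end{equation}

\noindent{\sf Step 3. Summation}. Let $p$ solve the backward equation $\dot p=Tp$, $p_m=1$. Then $0\le p_t\le e^{-(m-t)A}1$. By Duhamel's formula and the bound $|w_t^{x,k}(x)|\le Cn^2$,
$$
|X-X^{x,k}|\le Cn^2\int_{I_k}p_t(x)V_t(x)\,dt .
$$
Set $\rho(t)=\sum_xp_t(x)$. Then $\rho(t)\le n^de^{-c(m-t)/n^2}$. Since $\sum_{x\in\Lambda}(-\Delta_1p_t)(x)\ge0$, we also have
$$
\sum_xp_t(x)V_t(x)\le\dot\rho(t)+Ln^{-2}\rho(t).
$$
For $j\ge0$, let $K_j$ be the set of pairs $(x,k)$ with $jn^2\le m-k<(j+1)n^2$. Integration of the last inequality gives the deterministic bound
$$
\sum_{(x,k)\in K_j}|X-X^{x,k}|\le Cn^{d+2}e^{-cj}.
$$
The set $K_j$ has at most $n^{d+2}$ elements, and each $\zeta^{x,k}$ is a stochastic integral with quadratic variation at most $Cn^4$. By the exponential martingale inequality, $E\max_{K_j}|\zeta^{x,k}|\le Cn^2\sqrt{\log n}$. Summing over $j$ in \eqref{4.2}, we obtain $|h_m''|\le Cn^{d+4}\sqrt{\log n}$. This proves \eqref{4.1} and the theorem.
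\cqd

\end{document}
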